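\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\begin{center}
\large\bf Aligned spheres and non-Gibbsianness for all monotonic\\
cellular automata with totally asymmetric noise
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study monotonic cellular automata on $\{0,1\}^{\Z^d}$, $d>1$,
perturbed by a noise that can only turn ``0'' into ``1''. Let $\mu_L$ be
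the probability, in the lowest invariant measure, that a sphere of radius
$L$ is filled with ones. Fern\'andez and Toom proved that
$-\ln\mu_L\prec L^{d-1}$ for automata that erode islands of zeros and
satisfy a condition on the velocities of fronts. We find the necessary and
sufficient condition for this bound. We show that only two other
behaviours occur at small noise: $-\ln\mu_L$ is either of order $L^d$, or
smaller than $L^d$ by a factor lying between two positive powers of
$\ln L$. The three cases are read off a convex polytope attached to the
rule. We also prove that, whatever the rule and the positive noise level,
no invariant measure is Gibbsian.
\end{abstract}

{\bf Key words:} non-Gibbs measures, cellular automata, eroders, large
deviations, convex sets, Lipschitz percolation.

\section{Introduction}

Toom's stability theorem \cite{T80} tells which monotonic binary automata
keep several invariant measures under a small noise. It does not tell
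whether these measures are Gibbsian. One test, applied to the voter model
in \cite{LS}, is the probability of a large sphere of aligned spins. For a
Gibbs measure it decays exponentially in the volume.

Fern\'andez and Toom \cite{FT} applied this test to automata with totally
asymmetric noise. Their main result, Theorem~4.1 of \cite{FT}, is that
every invariant measure $\mu$ satisfies
\begin{equation}\label{FTbound}
 -\ln\mu(\text{a sphere of radius $L$ is filled with ones})\prec L^{d-1}
\end{equation}
under two hypotheses. The first is that the deterministic rule erases every
finite island of zeros. The second is that either no thick layer of ones
gets thinner under the rule, or some layer gets thicker. Ponselet \cite{P}
proved the opposite inequality for two-dimensional eroders at small noise.
To our knowledge the hypotheses of \cite{FT} have not been weakened since.

In this paper we treat all monotonic rules. The second hypothesis turns out
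to be superfluous, and the first can be weakened to a condition that is
necessary and sufficient for (\ref{FTbound}). At small noise the remaining
rules form two classes. In one the exponent is of volume order. In the
other it falls short of the volume by a polylogarithmic factor only. The
test of spheres therefore fails for some rules, but a separate short
argument shows that their invariant measures are not Gibbsian either.

Several ingredients come from earlier work. The description of erosion by
convex hulls, and the use of large Minkowski sums as islands that cannot be
erased, are due to Toom \cite{T80}. The growing simplex is that of
\cite{FT}; we produce it by a different mechanism. Our main probabilistic
tool is the Lipschitz percolation of Dirr, Dondl, Grimmett, Holroyd and
Scheutzow \cite{DDGHS}. The effect of noise on flat fronts was studied for
planar growth models by Gravner and Griffeath \cite{GG}. The final result
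is reminiscent of the classification of bootstrap percolation by stable
directions \cite{BSU}.

We do not treat two-sided noise, and we do not find the exact order for
every individual rule. Section~\ref{s.notes} lists what remains open.

\section{Simple examples}\label{s.examples}

Throughout, $\|\cdot\|$ is the maximum norm, which we use for all
distances, and $B_L=\{i\in\Z^d:\|i\|\le L\}$. Euclidean spheres would give
the same orders of magnitude. The event that $\Lambda$ is filled with ones
is $\one_\Lambda$. We write $u\prec v$, or $v\succ u$, if $u\le Cv$ for all
large $L$, where $C$ may depend on the rule and on the noise level. We
write $u\asymp v$ if both $u\prec v$ and $u\succ v$. Each example is given
by the new state $f$ of the origin. After each parallel update, every site
independently suffers an \emph{error} with probability $\eps>0$, which sets
it to ``1''.

\paragraph{Example 1: Pulling the corners.}
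Let $d=2$, and let $f=1$ when at least two of the pairs
\[
 A_1=\{(0,2),(-1,2)\},\quad A_2=\{(2,0),(2,-1)\},\quad A_3=\{(0,-1),(-1,0)\}
\]
are filled with ones. This is the ``non-example'' of \cite{FT}, for which
layers get thinner in every direction. Observe that
\[
 A_1\cup A_3\subset\{i\le0\},\qquad A_2\cup A_3\subset\{j\le0\},\qquad
 A_1\cup A_2\subset\{i+j\ge1\}.
\]
So if the triangle $T_t=\{i\le0,\ j\le0,\ i+j\ge-t\}$ is filled with ones,
the rule fills $T_{t+1}$, except for a bounded number of sites near its
corners. A bounded number of errors per time step keeps the triangle
growing. Hence $\mu(\one_{B_L})\ge\eps^{CL}$ for every invariant measure.

\paragraph{Example 2: A front driven by the noise.}
Let $d=2$ and
\[
 f=\min\{x(0,0),\ \max(x(1,1),x(1,-1))\}.
\]
This rule never erases a zero, so filling $B_L$ takes at least $|B_L|$
errors. However, an error next to a horizontal front of ones is never
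corrected, and typical noise makes the front advance. We shall see that
$-\ln\mu(\one_{B_L})\prec L$ here too.

\paragraph{Example 3: A logarithm.}
For any $d>1$ let
\[
 f=\max_{1\le k\le d}\ \min(x(e_k),x(-e_k)),
\]
where the $e_k$ are the basis vectors. Put $\ell=\lfloor c\ln L\rfloor$,
with $c$ such that $\eps^\ell\ge L^{-1/2}$. Let $G_k$ be the set of sites
having at most $k$ coordinates not divisible by $\ell$. The set $G_1$ is a
union of lines parallel to the axes. Once filled with ones, it stays
filled.

Every site of $G_{k+1}\setminus G_k$ belongs to an axis-parallel segment of
$\ell-1$ sites lying between two sites of $G_k$. Suppose these two sites
are permanently ``1''. Then the segment becomes permanently ``1'' as soon
as errors hit all of it at the same time. This happens within $L$ steps
with probability at least $1-e^{-\sqrt L}$. Only $O(L^d)$ segments matter.
So, starting from $G_1$, the set $B_L$ is filled at time $(d-1)L$ with
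probability tending to one. Only the part of $G_1$ inside $B_{dL}$ can
influence this event, and that part has $O(L^d/\ell^{d-1})$ sites. Thus
every invariant measure satisfies
\begin{equation}\label{ex3}
 -\ln\mu(\one_{B_L})\prec L^d/(\ln L)^{d-1}.
\end{equation}
We shall see that this is the exact order for the lowest invariant measure
at small noise.

\paragraph{Example 4: Stavskaya lines.}
For $f=\min(x(0),x(e_1))$ the lines parallel to $e_1$ are independent
copies of Stavskaya's automaton. At small noise the probability of
$\one_{B_L}$ in the lowest invariant measure is exponentially small in the
volume, so spheres do not reveal non-Gibbsianness.

\section{Non-nullness and invariant measures}\label{s.null}

\begin{definition}
A measure $\mu$ on $\{0,1\}^{\Z^d}$ is \emph{uniformly non-null} if there
is $\delta>0$ such that $\mu(x_i=a\mid x_j,\,j\ne i)\ge\delta$ almost
surely, for all $i$ and $a$. It has the \emph{alignment-suppression
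property (ASP)} if there is $c>0$ such that every configuration on every
finite set $\Lambda$ has probability at most $e^{-c|\Lambda|}$.
\end{definition}

Gibbs measures of uniformly absolutely summable interactions are uniformly
non-null. Uniformly non-null measures have the ASP, and so do their usual
block renormalizations \cite[Theorem 3.1]{FT}. The following theorem
excludes non-nullness directly. It needs neither monotonicity nor $d>1$.

\begin{theorem}\label{t.null}
Consider a random cellular automaton on $\{0,1\}^{\Z^d}$, $d\ge1$, with
neighbourhood $\Delta=B_\rho$. Suppose that a site takes the value ``1''
with probability one if all its neighbours are ``1'', and with probability
at least $\eps>0$ in any case. Then no invariant measure is uniformly
non-null. In particular, none is Gibbsian.
\end{theorem}

\begin{proof}
Suppose $\mu$ is invariant and uniformly non-null. Put $\Lambda=B_L$ and
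$\Lambda'=B_{L+\rho}$. For $A\subset\Lambda'$ let $m(A)$ be the probability
that the set of zeros in $\Lambda'$ is exactly $A$. Non-nullness gives
$m(A\cup\{i\})\ge\delta\,m(A)$, so $m(A)\ge\delta^{|A|}m(\emptyset)$.

If the set of zeros in $\Lambda'$ is $A$, then at most $|\Delta||A|$ sites
of $\Lambda$ have a zero among their neighbours. By invariance,
\[
 \mu(\one_\Lambda)\ \ge\ \sum_{A\subset\Lambda'}m(A)\,\eps^{|\Delta||A|}
 \ \ge\ \mu(\one_{\Lambda'})\,(1+\delta\eps^{|\Delta|})^{|\Lambda'|}.
\]
After an update each site is ``1'' with probability at least $\eps$,
independently of the others. So invariance also gives
\[
 \mu(\one_{\Lambda'})\ge\eps^{|\Lambda'\setminus\Lambda|}\,\mu(\one_\Lambda)>0 .
\]
Therefore
$(1+\delta\eps^{|\Delta|})^{|\Lambda'|}\le\eps^{-|\Lambda'\setminus\Lambda|}$,
which is false for large $L$.
\end{proof}

For strictly positive rates it is known that translation-invariant
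stationary measures are either all Gibbsian or all non-Gibbsian \cite{MV}.
Theorem~\ref{t.null} is what this dichotomy would suggest, since the
measure concentrated on ``all ones'' is invariant. In one dimension Toom
had excluded Markov measures for a class of such automata (see Note~4 of
\cite{FT}). Stavskaya's measure is known to be weakly Gibbsian \cite{DM};
by Theorem~\ref{t.null} it is not Gibbsian.

\section{General results}\label{s.general}

From now on $d>1$ and $\Delta=B_\rho$ with $\rho\ge1$. As in \cite{FT}, a
function $f:\{0,1\}^\Delta\to\{0,1\}$ is \emph{standard} if it is monotonic
and not constant. It defines the operator
$(Dx)_i=f\big((x_{i+j})_{j\in\Delta}\big)$. The noise $N_\eps$ turns each
zero into one independently with probability $\eps$.

Let $\delta_0$ be the measure concentrated on ``all zeros''. By
monotonicity, $(N_\eps D)^t\delta_0$ increases stochastically to a
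translation-invariant measure $\mu_\eps$. This measure is invariant for
$N_\eps D$ and is dominated by every other invariant measure.

A set $S\subset\Delta$ is a \emph{one-set} if $f=1$ on the configuration
whose ones are the sites of $S$. Thus $(Dx)_i=1$ if and only if $i+S$ is
filled with ones for some one-set $S$. Put
\[
 \sigma_1=\bigcap_{S\ \text{one-set}}\conv S\subset\R^d .
\]
This is a rational polytope, possibly empty. By Toom's criterion
\cite{T80}, it is empty if and only if $D$ erases every finite island of
zeros. We call $f$ an \emph{eroder} if $D$ erases every finite island of
ones.

\begin{definition}
A standard function is
\begin{itemize}
\item of \emph{class I} if $\sigma_1$ is empty, or if $\sigma_1=\{v\}$ and
$v$ is a vertex of $\conv S$ for some one-set $S$;
\item of \emph{class II} if $\sigma_1=\{v\}$ and $v$ is a vertex of
$\conv S$ for no one-set $S$;
\item of \emph{class III} if $\sigma_1$ has more than one point.
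\end{itemize}
\end{definition}

All the rules covered by Theorem~4.1 of \cite{FT} have
$\sigma_1=\emptyset$, and so has Example~1. Examples 2 and 3 both have
$\sigma_1=\{0\}$; they are of classes I and II respectively. Example~4 is
of class III.

\begin{theorem}\label{t.main}
For every standard $f$ there are $a>0$ and $\eps_0>0$ with the following
properties.
\begin{itemize}
\item[\rm(I)] If $f$ is of class I, then for every $\eps>0$ every invariant
measure $\mu$ of $N_\eps D$ satisfies
\begin{equation}\label{up1}
 -\ln\mu(\one_{B_L})\prec L^{d-1}.
\end{equation}
\item[\rm(II)] If $f$ is of class II, then for every $\eps>0$ every
invariant measure $\mu$ satisfies
\begin{equation}\label{up2}
 -\ln\mu(\one_{B_L})\prec L^d/(\ln L)^a,
\end{equation}
while for $0<\eps\le\eps_0$
\begin{equation}\label{low2}
 -\ln\mu_\eps(\one_{B_L})\succ L^d/(\ln L)^{d-1}.
\end{equation}
\item[\rm(III)] If $f$ is of class III and $0<\eps\le\eps_0$, then
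$\mu_\eps$ has the ASP. In particular
$-\ln\mu_\eps(\one_{B_L})\asymp L^d$.
\end{itemize}
\end{theorem}

The restriction to small noise is necessary in (\ref{low2}) and (III): for
$\eps$ close to $1$ the only invariant measure is the one concentrated on
``all ones''.

\begin{corollary}
Let $f$ be standard.
\begin{itemize}
\item[\rm(i)] The bound (\ref{FTbound}) holds for all $\eps>0$ and all
invariant measures if and only if $f$ is of class I.
\item[\rm(ii)] For small $\eps>0$, the measure $\mu_\eps$ has the ASP if
and only if $f$ is of class III.
\item[\rm(iii)] If $d=2$, $f$ is an eroder of class I and $\eps>0$ is
small, then $-\ln\mu_\eps(\one_{B_L})\asymp L$.
\item[\rm(iv)] In every dimension $d>1$, each of the orders in (\ref{up1})
and (\ref{low2}) is attained at small noise by some rule of the
corresponding class.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow at once from the theorem. For (iii) we use
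Ponselet's theorem \cite{P}: for a two-dimensional standard eroder and small
$\eps$ there is $c>0$ such that $\mu_\eps(\one_{B_L})\le e^{-cL}$ for large
$L$. For (iv), let the rule of Example~1, which is an eroder \cite{FT}, act
separately in each plane parallel to $e_1$ and $e_2$. The resulting rule is
of class I and the planes are independent, so (iii) gives the order
$L^{d-1}$. For class II, combine (\ref{ex3}) with (\ref{low2}).
\end{proof}

\section{Auxiliary lemmas}\label{s.aux}

Let $E\subset\Z^d\times\Z$ be the set of errors. It contains each point
independently with probability $\eps$. Fix $t_0<0$ and let $x^t$ be ``all
zeros'' for $t\le t_0$. For $t>t_0$ let $x^t_i=1$ if and only if
$(i,t)\in E$ or $(Dx^{t-1})_i=1$. The law of $x^t$ increases to $\mu_\eps$
as $t_0\to-\infty$. All our estimates are uniform in $t_0$.

\subsection{Filling a region}

Let $E'$ be a set of errors of density $\eps/2$, and let
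$R\subset\Z^d\times\{0,1,2,\dots\}$. A point $(i,t)\in R$ is
\emph{supported} if $(i+S)\times\{t-1\}\subset R$ for some one-set $S$. A
\emph{gap} of $R$ is a point of $R$ that is neither supported nor in $E'$.

\begin{lemma}\label{l.fill}
Fix $b\in\Z^d$ and integers $L,T,n\ge0$. Suppose that with probability at
least $1/2$ there is a set $R$, depending on $E'$, which contains
$(b+B_L)\times\{T\}$ and has at most $n$ gaps in
$(b+B_{L+\rho T})\times[0,T]$. Then every invariant measure satisfies
$\mu(\one_{B_L})\ge\frac12(\eps/2)^n$.
\end{lemma}

\begin{proof}
We may assume that $E\supset E'\cup E''$, where $E''$ is an independent
copy of $E'$. Given $E'$, the set $E''$ contains the gaps in question with
probability at least $(\eps/2)^n$. In that case, by induction on $t\le T$,
we have $x_i^t=1$ for all $(i,t)\in R$ with $\|i-b\|\le L+\rho(T-t)$. This
proves the bound for $\mu_\eps$, which is translation-invariant, and hence
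for every invariant measure.
\end{proof}

\subsection{Lipschitz surfaces}

A function $F$ is \emph{Lipschitz} if $|F(i)-F(j)|\le\|i-j\|$. The
construction and the first estimate below are those of \cite{DDGHS}. The
second estimate is a standard Peierls-type extension. We include the proof
because our sites will not be independent.

\begin{lemma}\label{l.lip}
Let the sites of $\Z^k\times\Z$ be declared open or closed at random.
Suppose that every finite set $W$ is entirely closed with probability at
most $\eta_k^{|W|}$, where $\eta_k=(8\cdot3^k)^{-2}$. Then almost surely
there are Lipschitz functions $F_h:\Z^k\to\{h,h+1,\dots\}$, $h\in\Z$, whose
graphs consist of open sites. For every $i\in\Z^k$, $n\ge1$ and finite
$A\subset\Z$ they satisfy
\[
 \PP(F_h(i)\ge h+n)\le2^{-n},\qquad
 \PP(F_h(i)>h\text{ for all }h\in A)\le2^{-|A|}.
\]
\end{lemma}

\begin{proof}
Allow two kinds of steps from a site $(i,y)$: up to $(i,y+1)$, if that site
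is closed, and down to any $(j,y-1)$ with $\|j-i\|=1$. There are $3^k$
possible displacements. Let $F_h(i)-1$ be the greatest height in column $i$
that can be reached from some site of height $h-1$. Walks with no steps are
allowed, so $F_h\ge h$.

Suppose $F_h(i)\ge h+n$. Then some self-avoiding walk with $m\ge n$ steps
starts at height $h-1$, ends in column $i$, and has at least $m/2$ upward
steps. It is determined by its sequence of displacements. So the
probability is at most
$\sum_{m\ge n}(3^k\sqrt{\eta_k})^m\le2^{-n}$. In particular $F_h$ is
finite. By maximality $(i,F_h(i))$ is open. The downward steps give
$F_h(j)\ge F_h(i)-1$ for $\|j-i\|=1$, so $F_h$ is Lipschitz.

Now suppose $A\neq\emptyset$ and $F_h(i)>h$ for all $h\in A$. Put
$h_1=\min A$. Let $h_{r+1}$ be the least element of $A$ that is at least
$F_{h_r}(i)$, as long as there is one. Choose a self-avoiding walk
$\gamma_r$ from height $h_r-1$ to $(i,F_{h_r}(i)-1)$. These walks are
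disjoint. Indeed, if a later walk met $\gamma_r$, its endpoint would be
reachable from height $h_r-1$, contradicting the definition of
$F_{h_r}(i)$. The intervals $[h_r,F_{h_r}(i)-1]$ cover $A$. So the walks
have $m\ge|A|$ steps in total, at least half of them upward. They are
determined by their displacements, which leaves at most $(2\cdot3^k)^m$
possibilities. The probability is thus at most
$\sum_{m\ge|A|}4^{-m}\le2^{-|A|}$.
\end{proof}

In Section~\ref{s.lower} a site will be closed when an associated set of at
most $N$ space-time points contains an error, and each point will be
associated with at most $N$ sites. Any finite $W$ then contains at least
$|W|/N^2$ sites with disjoint associated sets. So the hypothesis of
Lemma~\ref{l.lip} holds for small $\eps$.

\subsection{Convex sets}

\begin{lemma}\label{l.point}
If $\sigma_1=\{v\}$, there are a finite set $\cQ\subset\R^d\setminus\{0\}$
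and one-sets $S_q$, $q\in\cQ$, such that
\begin{itemize}
\item[\rm(i)] $\scal{q,s-v}\le0$ for all $s\in S_q$;
\item[\rm(ii)] every vector is a non-negative combination of elements of
$\cQ$.
\end{itemize}
\end{lemma}

\begin{proof}
Write each $\conv S$ as a finite intersection of closed half-spaces. Keep
those whose boundary contains $v$, and write them as
$\{y:\scal{q,y-v}\le0\}$. Their intersection is a cone that coincides with
$\sigma_1$ near $v$, so it equals $\{v\}$. Farkas' lemma gives (ii).
\end{proof}

\begin{lemma}\label{l.seed}
There is a bounded set $P\supset[0,1]^d$ with the following property. For
every $y\in P$, every $v\in\sigma_1$ and every one-set $S$, there is
$s\in S$ with $y+s-v\in P$.
\end{lemma}

\begin{proof}
Let $n=|\Delta|$. For each one-set $S$ we have
$(n+1)\conv S=n\conv S+S$, because among at most $n$ non-negative weights
with sum $n+1$ one is at least $1$. Let $P$ be the Minkowski sum
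$[0,1]^d-\sum_Sn\conv S$, translated so as to contain $[0,1]^d$. Then
$P-\conv S=P-S$ for every one-set $S$. Since $v\in\conv S$, we get
$y-v\in P-S$.
\end{proof}

\section{Proof of Theorem \ref{t.main}: upper bounds}\label{s.upper}

\subsection{Proof of (\ref{up1}) when $\sigma_1$ is empty}

We use Theorem~4.2 of \cite{FT}, with the roles of 0 and 1 exchanged. It
states that if $\sigma_1=\emptyset$, there are affine functions
$\phi_1,\dots,\phi_m$ on $\R^d$, one-sets $S_1,\dots,S_m$ and a point $y_0$
such that
\[
 \phi_j\le0\text{ on }S_j,\qquad
 \phi_1+\dots+\phi_m\equiv\text{const}>0,\qquad
 \phi_j(y_0)>0\text{ for all }j.
\]
Two proportional functions are positive multiples of each other and can be
replaced by their sum. So we may assume that no two are proportional.

Define linear forms on space-time by
$\Phi_j(i,t)=(t+1)\phi_j(0)-\phi_j(i)$. They are pairwise linearly
independent, and
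\begin{equation}\label{shift}
 \Phi_j(i,t)=t\,\phi_j(-i/t)\quad(t>0),\qquad
 \Phi_j(i+s,t-1)=\Phi_j(i,t)-\phi_j(s).
\end{equation}
Let $R$ be the set of lattice points where all $\Phi_j\ge0$. The sum of the
$\Phi_j$ is a positive multiple of $t$, so $t\ge0$ on $R$. The section of
$R$ at time $T$ contains the lattice points of a sphere with centre $-Ty_0$
and radius proportional to $T$. Hence $R\supset(b+B_L)\times\{T\}$ for some
$b$ and $T$ with $\|b\|,T\prec L$.

Let $C_0$ be the maximum of all the $|\phi_j|$ on $\Delta$. Take
$(i,t)\in R$, and suppose that $\Phi_k(i,t)\ge C_0$ for all $k$ except
possibly $k=j$. By (\ref{shift}), the point is supported by $S_j$. So at
every gap two of the forms take values in $[0,C_0]$. A sphere of radius
$O(L)$ in $\Z^{d+1}$ contains $O(L^{d-1})$ such points.
Lemma~\ref{l.fill} gives (\ref{up1}). \qed

\subsection{Proof of (\ref{up1}) when $\sigma_1$ is a vertex}

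Let $\sigma_1=\{v\}$, where $v$ is a vertex of $\conv S_0$. Then
$v\in S_0\subset\Z^d$. Composing $D$ with a translation does not change
$\mu_\eps$. So, after enlarging $\rho$, we may assume that $v=0$.

Choose a non-zero integer vector $p$ with $\scal{p,s}\le-1$ for all
$s\in S_0\setminus\{0\}$. By Lemma~\ref{l.point} and Carath\'eodory's
theorem, $-p$ is a positive combination of linearly independent vectors
$q_1,\dots,q_k\in\cQ$. The cone
\[
 \Gamma=\{y:\scal{q_j,y}\le0\text{ for }j=1,\dots,k\}
\]
has non-empty interior, and $\scal{p,\cdot}\ge0$ on it.

Choose $m$ with $(1-\eps/2)^m\le\eta_d$. Declare $(i,h)$ open if $E'$
contains a point $(i,t)$ with
\[
 \lfloor t/m\rfloor=(\rho+1)\scal{p,i}+h .
\]
These events are independent, so Lemma~\ref{l.lip} applies. Let $\tau(i)$
be such a time $t$ for $h=F_0(i)$. Then $(i,\tau(i))\in E'$, and $\tau\ge0$
on $\Gamma$. Since $F_0$ is Lipschitz, there is a non-random $M$ such that
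\[
 \tau(i+s)<\tau(i)\quad(s\in S_0\setminus\{0\}),\qquad
 |\tau(i+s)-\tau(i)|\le M\quad(s\in\Delta).
\]
Put $R=\{(i,t):i\in\Gamma\cap\Z^d,\ t\ge\tau(i)\}$. The cone $\Gamma$
contains $b+B_L$ for some $\|b\|\prec L$. With probability at least $1/2$
we have $F_0(0)=0$, and then $\tau(i)\le m+M\|i\|$ for all $i$. In that
case $R\supset(b+B_L)\times\{T\}$ for a non-random $T\prec L$.

It remains to count the gaps. Call an index $j$ \emph{tight} at
$i\in\Gamma$ if $\scal{q_j,i+s}>0$ for some $s\in\Delta$.
\begin{itemize}
\item If no index is tight at $i$, then $(i,\tau(i))\in E'$, and all later
points $(i,t)$ are supported by $S_0$. There is no gap at $i$.
\item If $j$ is the only tight index, then $i+S_{q_j}\subset\Gamma$. So
$(i,t)$ is supported for $t>\tau(i)+M$. The set $b+B_{L+\rho T}$ contains
$O(L^{d-1})$ such sites, each with at most $M+1$ gaps.
\item The same set contains $O(L^{d-2})$ sites with two or more tight
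indices. Each has at most $T+1$ gaps up to time $T$.
\end{itemize}
The total is $O(L^{d-1})$, and Lemma~\ref{l.fill} gives (\ref{up1}). \qed

\subsection{Proof of (\ref{up2})}

We fill everything except a dense family of holes. The holes cannot grow,
and they are small enough to be destroyed by typical noise.

Let $\sigma_1=\{v\}$ and
$Q=\{y:\scal{q,y}\ge-\theta\text{ for all }q\in\cQ\}$. By
Lemma~\ref{l.point}(ii), this is a bounded convex neighbourhood of $0$.
Choose $\theta>0$ so that $\diam Q\le1$. A \emph{hole} is a set $c+rQ$ with
$r>0$. By Lemma~\ref{l.point}(i),
\begin{equation}\label{outside}
 \begin{minipage}{0.8\textwidth}
 if $y$ is outside a hole, there is a one-set $S$ such that $y+S-v$ is
 outside that hole.
 \end{minipage}
\end{equation}

\medskip\noindent{\bf Packing.}
A \emph{cube of level $j$} is a set $k^j(i+[0,1)^d)$ with $i\in\Z^d$. Here
$k\ge32\rho$ is an integer so large that every translate of $(k/8)Q$
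contains a cube of level $0$. Fix $J\ge1$, and treat the levels
$j=J,J-1,\dots,1$ in this order. For each cube of level $j$, with centre
$c$, add the hole $c+(k^j/8)Q$ unless a hole of a higher level comes within
distance $k^j/4$ of $c$. The resulting holes are at mutual distances
greater than $4\rho$.

Every cube of level $j\ge1$ contains a translate of $(k^j/8)Q$ that lies in
a hole. This is clear if a hole was added at its centre $c$. Otherwise a
larger hole contains a point $y$ with $\|y-c\|\le k^j/4$, and we contract
that hole towards $y$. So at least one of the $k^d$ subcubes of level $j-1$
lies in a hole. Consequently, in each cube of level $J$, the proportion of
lattice sites outside the holes is at most $(1-k^{-d})^J$.

\medskip\noindent{\bf Evolution.}
Take the largest $J$ with $(\eps/2)^{k^{Jd}}\ge L^{-1/2}$. Then
$k^{Jd}\asymp\ln L$, so $(1-k^{-d})^J\asymp(\ln L)^{-a}$, where
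\[
 a=-\frac{\ln(1-k^{-d})}{d\ln k}>0 .
\]
Remove a hole at the first time $t\ge1$ at which $E'$ contains all the
points $(i,t)$ with $i+tv$ in that hole. There are at most $k^{Jd}$ such
points. So a given hole remains after time $L$ with probability at most
$e^{-\sqrt L}$. With probability tending to one, all the $O(L^d)$ holes
that meet $B_L+Lv$ have been removed by time $L$.

Let $R$ consist of the points $(i,t)$, $t\ge0$, such that $i+tv$ lies in no
hole remaining after time $t$. Take $(i,t)\in R$ with $t\ge1$, and put
$y=i+tv$. If $y$ lies in a hole removed at time $t$, then $(i,t)\in E'$.
Otherwise $y$ is outside all holes remaining after time $t-1$, and at most
one of them is within distance $2\rho$ of $y$. We have $\|s-v\|\le2\rho$
and $(i+s)+(t-1)v=y+s-v$ for $s\in\Delta$. So (\ref{outside}) shows that
$(i,t)$ is supported.

Thus all the gaps are at time $0$, and $B_{L+\rho L}$ contains
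$O(L^d/(\ln L)^a)$ of them. Lemma~\ref{l.fill}, with $b=0$ and $T=L$, gives
(\ref{up2}). \qed

\section{Proof of Theorem \ref{t.main}: lower bounds}\label{s.lower}

Let $P$ be the set of Lemma~\ref{l.seed}. For $b\in\R^d$ and $t\in\Z$
define the \emph{seed}
\[
 [b,t]=\big((b+P)\cap\Z^d\big)\times\{t\}.
\]
It contains at least one point. Call it \emph{quiet} if it contains no
error, and \emph{clean} if $x^t_i=0$ at all its points $(i,t)$. All seeds
with $t\le t_0$ are clean. A quiet seed $[b,t]$ is clean in each of the
following two cases:
\begin{itemize}
\item[(S1)] $[b+v,t-1]$ is clean for some $v\in\sigma_1$;
\item[(S2)] $[b+s,t-1]$ is clean for all $s$ in a subset of $\Delta$ that
meets every one-set.
\end{itemize}
Indeed, in both cases, for each lattice site $i\in b+P$ and each one-set
$S$, the set $i+S$ contains a zero at time $t-1$. In case (S1) this is
Lemma~\ref{l.seed}.

\subsection{Proof of (III)}

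The polytope $\sigma_1$ is rational, so it contains points $v-u$, $v$ and
$v+u$, where $u$ is a primitive integer vector divided by a positive
integer. Fix $b\in\Z^d$. Declare $(n,h)\in\Z\times\Z$ open if the seed
$[b+nv+hu,-n]$ is quiet. For small $\eps$, Lemma~\ref{l.lip} applies with
$k=1$.

For a given $h$, put $b_n=b+nv+F_h(n)u$. Then $b_{n+1}-b_n\in\sigma_1$, and
all the seeds $[b_n,-n]$ are quiet. They are clean for large $n$, so by
(S1) the seed $[b_0,0]$ is clean. Hence, if $b+hu$ is a lattice site with
$x^0_{b+hu}=1$, then $F_h(0)>h$. All lattice sites of the line $b+\R u$ are
of the form $b+hu$ with $h\in\Z$.

By Lemma~\ref{l.lip}, the event that $m$ given sites of this line are ``1''
at time $0$ is contained in an event of probability at most $2^{-m}$. The
latter depends only on the errors in the seeds just considered. For
parallel lines at distance greater than $\diam P$, these events are
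therefore independent.

Each lattice line parallel to $u$ has a bounded number of others within
distance $\diam P$. So, for any finite $\Lambda$, some family of lines at
mutual distances greater than $\diam P$ contains at least $c|\Lambda|$
sites of $\Lambda$, where $c=c(f)>0$. This gives
\[
 \mu_\eps(\one_\Lambda)\le2^{-c|\Lambda|}.
\]
Also, any $m$ given sites are all ``0'' with probability at most
$(1-\eps)^m$. In any configuration on $\Lambda$ one of the two values
occupies at least half of the sites, so the ASP follows. Finally,
$\mu_\eps(\one_{B_L})\ge\eps^{|B_L|}$. \qed

\subsection{Proof of (\ref{low2})}

We show that cells of diameter of order $\ln L$ can keep some zeros alive
for a time of order $L^d$, independently of each other. The zeros are
carried by waves that cross the cell in several directions and pass the
zeros on when they meet.

\medskip\noindent{\bf Step 1: Directions.}
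Let $\sigma_1=\{v\}$, and choose an integer $q\ge1$ with $qv\in\Z^d$. For
$b\in\Z^d$ put $\Sigma(b,t)=[b/q-tv,t]$. Define
\[
 U=\{q(s-v):s\in\Delta,\ s\ne v\},\qquad \kappa=\max_{u\in U}\|u\|,\qquad
 \Pi=\sum_{u\in U}[-u,u].
\]
The polytope $\Pi$ has the origin in its interior. For each vertex $w$ of
$\Pi$, choose an integer vector $p_w$, orthogonal to no element of $U$,
such that $\scal{p_w,\cdot}$ attains its maximum over $\Pi$ at $w$. Put
\[
 Z_w=\{u\in U:\scal{p_w,u}<0\}.
\]
Since $w=\sum_u\operatorname{sign}\scal{p_w,u}\,u$, we have
\begin{equation}\label{inward}
 w+z\in\Pi\qquad\text{for all }z\in Z_w .
\end{equation}

Every one-set $S$ contains a point $s$ with $\scal{p_w,s-v}<0$. Otherwise
$\scal{p_w,s-v}>0$ for all $s\in S\setminus\{v\}$. As $v\in\conv S$, this
would make $v$ a vertex of $\conv S$, which is excluded in class II. Hence
(S1) and (S2) show that a quiet seed $\Sigma(b,t)$ is clean in each of the
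following cases:
\begin{itemize}
\item[(S1$'$)] $\Sigma(b,t-1)$ is clean;
\item[(S2$'$)] for some $w$, the seeds $\Sigma(b+z,t-1)$, $z\in Z_w$, are
all clean.
\end{itemize}

\medskip\noindent{\bf Step 2: Waves.}
To each vertex $w$ we attach two \emph{slopes of type $w$}, namely
$g_w=(\kappa+1)p_w$ and $h_w=Kp_w$. The integer $K>\kappa+1$ is chosen so
large that
\begin{equation}\label{transv}
 \scal{h_w-g_{w'},z}\le-1\qquad\text{for all vertices $w,w'$ and all }z\in Z_w .
\end{equation}
Let $M=2\max(|\scal{g,u}|+\kappa)$, where $g$ runs over the slopes and $u$
over $U$.

A \emph{wave} with slope $g$ on a subset of $\Z^d$ is a function
$\tau(b)=\scal{g,b}+F(b)$, where $F$ is integer-valued and Lipschitz, such
that $\Sigma(b,t)$ is quiet whenever $\tau(b)\le t\le\tau(b)+M$. A wave
changes by at most $M/2$ along any step $u\in U$. A wave of type $w$
decreases by at least $1$ along any step $z\in Z_w$.

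To construct waves with slope $g$, declare $(b,h)$ open if $\Sigma(b,t)$ is
quiet for $0\le t-\scal{g,b}-h\le M$. For small $\eps$, Lemma~\ref{l.lip}
applies, and each $\scal{g,\cdot}+F_h$ is a wave on $\Z^d$.

We say that $\tau$ is \emph{alive} at $b$ if $\Sigma(b,\tau(b))$ is clean,
and \emph{dead} at $b$ otherwise. If it is alive at $b$, then by (S1$'$)
the seed $\Sigma(b,t)$ is clean for $\tau(b)\le t\le\tau(b)+M$. We obtain
three properties.
\begin{itemize}
\item[(W1)] If a wave of type $w$ is dead at $b$ and is defined on $b+Z_w$,
then it is dead at $b+z$ for some $z\in Z_w$. This follows from (S2$'$),
because $\tau(b+z)\le\tau(b)-1\le\tau(b+z)+M$.
\item[(W2)] If $\tau$ is dead at $b$, and $\tau'$ is a wave with
$0\le\tau(b)-\tau'(b)\le M$, then $\tau'$ is dead at $b$.
\item[(W3)] A wave defined on all of $\Z^d$ is alive everywhere. Otherwise
iterating (W1) would give a seed before time $t_0$ that is not clean.
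\end{itemize}

\medskip\noindent{\bf Step 3: Cells.}
Let $L$ be large, and put
\[
 T=L^d,\qquad H=\lceil4d\log_2L\rceil,\qquad r=4H\kappa,\qquad \ell=C_1H,
\]
where the constant $C_1$ is chosen below. The \emph{cell} with centre
$c\in\Z^d$ is $\cC=(c+\ell\Pi)\cap\Z^d$. Its \emph{walls} are the
hyperplanes spanned by the facets of $c+\ell\Pi$. A vertex $w$ is
\emph{$s$-safe} at $b\in\cC$ if every wall within distance $s$ of $b$
passes through $c+\ell w$.

There is $\gamma>0$ such that, for every $y\in\Pi$, the facet hyperplanes
of $\Pi$ within distance $\gamma$ of $y$ share a vertex. This follows by
compactness, since the facets through a point of $\Pi$ share a vertex. So
we can choose $C_1=C_1(f)$ such that some vertex is $3r$-safe at each
$b\in\cC$, and no wall is within distance $3r$ of $c$.

Suppose $w$ is $r$-safe at $b$. Then every path from $b$ with at most $4H$
steps, all in $Z_w$, stays in $\cC$ and within distance $r$ of $b$. Indeed,
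it cannot cross a wall through $c+\ell w$, by (\ref{inward}), and it cannot
reach the other walls.

Place a number $\asymp(L/H)^d$ of cells in $B_{L/2}$, at mutual distances
greater than $q\diam P$. Since $d>1$, we have $|\scal{g,b}|\le T$ for all
slopes $g$ and all $b\in B_{L/2}$. We now define two kinds of events.

Let $G^*$ be the event that there is a wave $\tau^*$ on $\Z^d$ with
$-4T\le\tau^*\le-T$ on $B_{L/2}$. Lemma~\ref{l.lip}, with $h=-3T$ and
$n=T$, shows that $G^*$ fails with probability at most $|B_L|2^{-T}$.

Let $G_\cC$ be the event that for every slope $g$ and every integer $n$
with $|n|\le5T$ there is a wave $\tau_{g,n}$ on $\cC$, with slope $g$, such
that
\[
 nH\le\tau_{g,n}(b)-\scal{g,b}<(n+1)H\qquad\text{for all }b\in\cC .
\]
By Lemma~\ref{l.lip}, $G_\cC$ fails with probability
$O(T\ell^d2^{-H})$, which is at most $2^{-H/2}$ for large $L$. It depends
only on the errors in the seeds $\Sigma(b,t)$ with $b\in\cC$. So the events
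$G_\cC$ are independent.

\begin{lemma}\label{l.cell}
On $G^*\cap G_\cC$ there is $b\in\cC$ such that $\Sigma(b,0)$ is clean.
\end{lemma}

\begin{proof}
Fix waves $\tau^*$ and $\tau_{g,n}$ as above. Call the slope $h_w$
\emph{admissible} at $b$ if $w$ is $r$-safe at $b$. Call $g_w$ admissible
at $b$ if $w$ is $2r$-safe at $b$. A \emph{failure} is a pair $(\tau,b)$,
with $\tau=\tau_{g,n}$ and $b\in\cC$, such that
\[
 g\text{ is admissible at }b,\qquad \tau\text{ is dead at }b,\qquad
 \tau^*(b)\le\tau(b)\le0 .
\]
We first show that there is no failure. Otherwise take one with the least
value of $\tau(b)$, and let $w$ be the type of its slope $g$. By (W1) there
is a path $b=b_0,b_1,\dots,b_{4H}$ in $\cC$, with steps in $Z_w$, along
which $\tau$ is dead.

By (W2) and (W3), $\tau-\tau^*$ takes no value in $[0,M]$ on this path. It
is non-negative at $b_0$ and changes by at most $M$ at each step. Therefore
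\begin{equation}\label{above}
 \tau(b_j)-M>\tau^*(b_j)\qquad\text{for all }j .
\end{equation}

Choose a second slope $g'$ as follows. If $g=h_w$, let $g'=g_{w'}$, where
$w'$ is $3r$-safe at $b$. If $g=g_w$, let $g'=h_w$. In both cases $g'$ is
admissible at every $b_j$, since $\|b_j-b\|\le r$. By (\ref{transv}), the
numbers $\scal{g-g',z}$, $z\in Z_w$, are non-zero integers of the same
sign. Put $\psi_j=\tau(b_j)-\scal{g',b_j}$. Since $\tau-\scal{g,\cdot}$
varies by at most $H-1$ on $\cC$,
\[
 |\psi_{4H}-\psi_1|\ge(4H-1)-(H-1)=3H .
\]
So some interval $[n'H,(n'+1)H]$ lies strictly between $\psi_1$ and
$\psi_{4H}$. All $|\psi_j|$ are at most $5T$, so $|n'|\le5T$.

Put $\tau'=\tau_{g',n'}$. The difference $\tau-\tau'$ has opposite signs at
$b_1$ and $b_{4H}$, and changes by at most $M$ at each step. Hence
$0\le\tau(b_j)-\tau'(b_j)\le M$ for some $j\ge1$. By (W2), $\tau'$ is dead
at $b_j$. By (\ref{above}),
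\[
 \tau^*(b_j)<\tau'(b_j)\le\tau(b_j)<\tau(b).
\]
Thus $(\tau',b_j)$ is a failure, which contradicts the minimality of
$\tau(b)$.

Now take any vertex $w$, and the integer $n$ with
$0\le nH+\scal{h_w,c}<H$. The wave $\tau=\tau_{h_w,n}$ satisfies
$0\le\tau(c)<2H$. Starting from $c$ and making at most $2H$ steps in $Z_w$,
we reach a site $b$ with $-M\le\tau(b)\le0$. The slope $h_w$ is admissible
at $b$, and $\tau^*(b)\le-T\le\tau(b)$. Since $(\tau,b)$ is not a failure,
$\tau$ is alive at $b$. Hence $\Sigma(b,0)$ is clean.
\end{proof}

\noindent{\bf Step 4: Conclusion.}
For large $L$, the seeds $\Sigma(b,0)$ with $b\in B_{L/2}$ lie in
$B_L\times\{0\}$. By Lemma~\ref{l.cell}, if $B_L$ is filled with ones at
time $0$, then either $G^*$ fails or all the events $G_\cC$ fail. Letting
$t_0\to-\infty$ we obtain, for some $c'>0$,
\[
 \mu_\eps(\one_{B_L})\le|B_L|\,2^{-L^d}+2^{-c'H(L/H)^d}.
\]
Since $H\asymp\ln L$, this is (\ref{low2}). The proof of
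Theorem~\ref{t.main} is complete. \qed

\section{Final notes}\label{s.notes}

{\bf Note 1.} The comparison argument in Note~1 of \cite{FT} extends
(\ref{up1}) and (\ref{up2}) to every random automaton that stochastically
dominates $N_\eps D$. By Theorem~3.1 of \cite{FT}, the invariant measures
of such automata are not even block renormalizations of uniformly non-null
measures in the sense considered there.

\medskip\noindent
{\bf Note 2.} For $d=2$ and small noise, our results and Ponselet's
determine $-\ln\mu_\eps(\one_{B_L})$ for every standard rule. (A rule that
is not an eroder has $\mu_\eps$ concentrated on ``all ones'' \cite{T80}.)
The answer is exact up to a constant in classes I and III, and up to a
factor at most $\ln L$ in class II. For $d\ge3$, the bound (\ref{up1}) is
optimal for class I as a whole, but particular rules have smaller exponents
\cite[Note 2]{FT}. We have not determined the exponent of each rule of
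class I.

\medskip\noindent
{\bf Note 3.} We do not know the exact power of the logarithm for a general
rule of class II. Our value of $a$ comes from a crude packing by copies of
$Q$. In Example~3 the holes are cubes, which tile space, and the two bounds
meet.

\medskip\noindent
{\bf Note 4.} Theorem~\ref{t.null} relies on ``all ones'' being absorbing.
It says nothing about the North-East-Center automaton with small two-sided
noise, whose Gibbsianness we leave open.

\end{document}
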